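\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}[defi]{Remark}
\theoremstyle{plain}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mI}{\mathbb{I}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\Conf}{\mathrm{Conf}(\mathbb{R})}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\logd}{d^{\mathbb{P}}}

\title{The logarithmic derivative for one-dimensional log-gases\\ at all temperatures}
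\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bufetov, Dymov and Osada computed the \emph{logarithmic derivative} of determinantal processes on $\R$ whose kernels are integrable, $C^2$-smooth and of moderate growth. We extend their formula to weak limits of $\beta$-ensembles, for all $\beta>0$ and arbitrary weights. Such a process has a logarithmic derivative if and only if it has a locally absolutely continuous first correlation function. No growth condition is needed when the sum in the formula is truncated smoothly. For the sharp truncation we show that the growth $e^{o(x^2)}$ of the first correlation function is admissible and that this rate is optimal. The argument uses the FKG inequality in place of the determinantal structure.
\end{abstract}

\section{Introduction}

Let $\mP$ be a point process on $\R$. One would like to realize $\mP$ as an equilibrium state of a system of interacting Brownian particles. In the approach of H.~Osada \cite{O}, the particles solve the equation
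\begin{equation}\label{isde}
d\xi^i(t)=dB^i(t)+\tfrac12\,\logd\big(\xi^i(t),\{\xi^j(t)\}_{j\ne i}\big)\,dt,\qquad i=1,2,\dots,
\end{equation}
where $B^i$ are independent Brownian motions and $\logd$ is the \emph{logarithmic derivative} of $\mP$. Recently S.~Osada \cite{SO} showed that the existence of $\logd$ alone yields a reversible diffusion on the space of configurations. The problem is thus to decide whether $\logd$ exists and to compute it.

This was done for the sine and Airy processes with $\beta=1,2,4$ in \cite{O,OT}, and for the Bessel process with $\beta=2$ in \cite{HO}. Bufetov, Dymov and Osada \cite{BDO} then treated a whole class of processes at once. They considered determinantal processes with integrable projection kernels $\Pi\in C^2(\R^2)$ such that the first correlation function $\rho_1(x)=\Pi(x,x)$ satisfies
\begin{equation}\label{growth}
\int_\R\frac{\rho_1(x)}{1+x^2}\,dx<\infty .
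\end{equation}
They proved, with $\beta=2$, the formula
\begin{equation}\label{informal}
\logd(a,X)=\frac{d}{da}\ln\rho_1(a)+\lim\Big(\sum_{x\in X}\frac{\beta}{a-x}-\E^a\sum_{x\in X}\frac{\beta}{a-x}\Big).
\end{equation}
Here $\E^a$ is the expectation under the reduced Palm measure, and the limit removes a truncation of the sums. The proof rests on Bufetov's description of Palm measures \cite{Buf}; see also \cite{Buf2,BS}. For general $\beta>0$, the conditional measures of $\mathrm{Sine}_\beta$ were found in \cite{DHLM}, and the logarithmic derivatives of $\mathrm{Sine}_\beta$ and $\mathrm{Airy}_\beta$ were computed in closed form in \cite{SO}.

Theorem \ref{thm:main}, our main result, concerns an arbitrary weak limit of $\beta$-ensembles, with any $\beta>0$ and no restriction on the weights. It states that $\logd$ exists if and only if $\rho_1$ exists and is locally absolutely continuous, and that $\logd$ is then given by \eqref{informal} with a smooth truncation. The processes of \cite{BDO} are such limits, and they remain so when the smoothness of the kernel and the condition \eqref{growth} are dropped. Theorem \ref{thm:sharp} deals with the sharp truncation used in \cite{BDO}. This truncation is legitimate under \eqref{growth}, and also when $\rho_1(x)\le e^{o(x^2)}$. By Proposition \ref{prop:example}, the exponent $o(x^2)$ cannot be replaced by $cx^2$ for any $c>0$.

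Infinite systems with logarithmic interaction can also be constructed by other methods, such as extended determinantal kernels \cite{KT,AL} and comparison of gaps \cite{Tsai,AL}. These methods give further information on the dynamics. In particular, uniqueness of solutions of \eqref{isde} is not studied here.

Let us describe the argument. For a $\beta$-ensemble with a smooth weight, \eqref{informal} is an elementary identity. In a limit the difficulty comes from distant particles. There may be arbitrarily many of them, and the force they exert could remain random without being a function of the limiting configuration. We show that this never happens: for every weight and every number of particles, the smoothly truncated force exerted from distances larger than $R$ has fluctuations of order at most $1/R$. The mean of this force may diverge, but it can be absorbed in the weight. We obtain a local factorization of the Campbell measure, from which \eqref{informal} follows by integration by parts.

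The bound on fluctuations comes from the FKG inequality \cite{FKG,KR}. Positive dependence of ordered eigenvalues is classical \cite{DH,KR}, and monotonicity of the logarithmic interaction also underlies \cite{Tsai}. We apply the inequality on the universal cover of the circle, after confining the sum of the coordinates by a Gaussian factor weak enough to preserve the FKG condition. For the circular and Gaussian ensembles, uniform variance bounds were obtained by other means in \cite{NV}.

Section 2 contains the statements and Section 3 their proofs. The estimates for additive functionals are proved in Appendix \ref{app}, which does not depend on Section 3.

\section{Formulation of the main results}

\subsection{Configurations, Campbell and Palm measures}

Let $\Conf$ be the space of locally finite configurations on $\R$, with the vague topology. Multiple points are allowed. Sums and products over a configuration take multiplicities into account, and $X\setminus a$ is the configuration $X$ with one particle at $a$ removed. We write $\#_B(X)$ for the number of particles in $B$, and $S_f(X)=\sum_{x\in X}f(x)$.

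A point process is a Borel probability measure $\mP$ on $\Conf$. Its first correlation measure is $\hat\rho_1(B)=\E\#_B$. The density of $\hat\rho_1$, where it exists, is denoted by $\rho_1$. If $\hat\rho_1$ is locally finite, the \emph{reduced Campbell measure} $\CC$ and the \emph{reduced Palm measures} $\mP^a$ are defined by
\[
\int F\,d\CC=\E\sum_{a\in X}F(a,X\setminus a),\qquad d\CC(a,X)=d\mP^a(X)\,d\hat\rho_1(a).
\]
All statements about $\mP^a$ are understood for $\hat\rho_1$-almost every $a$.

\subsection{Definition of the logarithmic derivative}

\begin{defi}
Let $\hat\rho_1$ be locally finite and let $U\subset\R$ be open. A function $\logd$ on $U\times\Conf$ is the \emph{logarithmic derivative of $\mP$ on $U$} if it is $\CC$-integrable over $K\times\Conf$ for every compact $K\subset U$, and
\begin{equation}\label{ibp}
\int\psi'(a)F(X)\,d\CC(a,X)=-\int\logd(a,X)\,\psi(a)F(X)\,d\CC(a,X)
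\end{equation}
for all $\psi\in C_0^\infty(U)$ and all bounded Borel functions $F$.
\end{defi}

In \cite{O,BDO} one has $U=\R$, and $F$ is also required to be local and smooth. This gives the same notion, because a finite signed measure on $\Conf$ is determined by the integrals of $e^{-S_f}$ with $0\le f\in C_0^\infty(\R)$.

\subsection{Logarithmic derivative of a log-gas}

Fix $\beta>0$. A \emph{$\beta$-ensemble} is the law of a configuration $\{x_1,\dots,x_N\}$, $N\ge0$, whose joint density is proportional to
\begin{equation}\label{ensemble}
\prod_{i<j}|x_i-x_j|^\beta\prod_{i}\omega(x_i).
\end{equation}
The weight $\omega:\R\to[0,\infty)$ is any Borel function for which the integral of \eqref{ensemble} is positive and finite.

\begin{defi}
A point process on $\R$ is a \emph{log-gas with parameter $\beta$} if it is the weak limit of a sequence of $\beta$-ensembles. The number of particles and the weight may vary arbitrarily along the sequence.
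\end{defi}

The first correlation measure of a log-gas is always locally finite, see Corollary \ref{cor:limit}. Fix a smooth function $\chi:\R\to[0,1]$ equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. Put $\chi_R(x)=\chi(x/R)$ and
\[
S_a^R(X)=\sum_{x\in X}\frac{\beta\chi_R(x)}{a-x},\qquad \ov S_a^R=S_a^R-\E^aS_a^R .
\]

\begin{theo}\label{thm:main}
Let $\mP$ be a log-gas with parameter $\beta>0$, and let $U\subset\R$ be open. The logarithmic derivative of $\mP$ on $U$ exists if and only if $\hat\rho_1$ has a locally absolutely continuous density $\rho_1$ on $U$. In this case the following holds.
\begin{enumerate}
\item For $a\in U$ the functions $S_a^R$ are $\mP^a$-integrable, and $\ov S_a^R$ converges to a limit $\ov S_a$ as $R\to\infty$. For every $1\le p<\infty$ and every compact $K\subset U$ there is $C$ such that
\begin{equation}\label{rate}
\big\|\ov S_a^R-\ov S_a\big\|_{L^p(\mP^a)}\le C/R,\qquad a\in K,\quad R\ge C.
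\end{equation}
\item The logarithmic derivative is
\begin{equation}\label{formula}
\logd(a,X)=\frac{d}{da}\ln\rho_1(a)+\ov S_a(X).
\end{equation}
\item Let $I\subset U$ be a compact interval with $\mP(\#_I\ge2)>0$, and let $1\le p<\infty$. Then $\logd\in L^p(I\times\Conf,\CC)$ if and only if $p<1+\beta$ and $\int_I|\rho_1'/\rho_1|^p\,d\hat\rho_1<\infty$.
\end{enumerate}
\end{theo}

For $\mathrm{Sine}_\beta$ and $\mathrm{Airy}_\beta$ the threshold $1+\beta$ was found in \cite[Proposition 2.6]{SO}.

We turn to the sharp truncation. For $\delta\ge0$ set
\[
S_a^{R,\delta}(X)=\sum_{x\in X:\ |x|<R,\ |x-a|>\delta}\frac{\beta}{a-x},\qquad \ov S_a^{R,\delta}=S_a^{R,\delta}-\E^aS_a^{R,\delta},
\]
and define
\[
\kappa(R)=\inf_{0<\eps\le1}\Big(\ln\frac1\eps+\hat\rho_1\{x:\ R-\eps\le|x|\le R\}\Big).
\]

\begin{theo}\label{thm:sharp}
Let $\mP$ be a log-gas that has a logarithmic derivative on $U$. For every $1\le p<\infty$ and every compact $K\subset U$ there is $C$ such that
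\begin{equation}\label{sharprate}
\big\|\ov S_a^{R,0}-\ov S_a\big\|_{L^p(\mP^a)}\le C\,\frac{\sqrt{\ln R+\kappa(R)}}{R},\qquad a\in K,\quad R\ge C.
\end{equation}
If $\kappa(R)=o(R^2)$ and $p<1+\beta$, then $\ov S_a^{R,\delta}\to\ov S_a$ in $L^p(\mP^a)$ as $R\to\infty$, $\delta\to0$, uniformly in $a\in K$.
\end{theo}

The condition $\kappa(R)=o(R^2)$ follows from \eqref{growth} on taking $\eps=1$. It also follows from the bound $\rho_1(x)\le e^{o(x^2)}$, on taking $1/\eps=1+\sup_{R-1\le|x|\le R}\rho_1(x)$.

For the usual scaling limits the regularity of $\rho_1$ need not be checked separately.

\begin{prop}\label{prop:smooth}
Let $U$ be an open interval, and let $\mP$ be the weak limit of $\beta$-ensembles whose weights on $U$ have the form $e^{-V_n}$ with $V_n\in C^2(U)$. Assume that $V_n''$ is bounded on compact subsets of $U$ uniformly in $n$, and that the support of $\hat\rho_1$ contains at least two points of $U$. Then $\hat\rho_1$ has a locally absolutely continuous density on $U$, so that \eqref{formula} holds.
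\end{prop}

For every $\beta>0$ this covers $\mathrm{Sine}_\beta$ and $\mathrm{Airy}_\beta$, the limits of Gaussian ensembles \cite{VV,RRV}, with $U=\R$. It also covers $\mathrm{Bessel}_\beta$, the limit of Laguerre ensembles \cite{RR}, with $U=(0,\infty)$.

\begin{rem}
By \cite[Theorems 2.2, 2.3 and Remark 4]{SO}, a point process with a logarithmic derivative on $\R$ is the reversible measure of a conservative diffusion on $\Conf$. If moreover $\hat\rho_1([-R,R])=O(e^{cR^2})$ for some $c$, this diffusion can be labelled so as to give a weak solution of \eqref{isde}. By Theorem \ref{thm:main}, these results apply to every log-gas with $\rho_1$ locally absolutely continuous on $\R$, and the drift is given by \eqref{formula}.
\end{rem}

\subsection{Determinantal processes with integrable kernels}

Let $\PP$ be a locally trace class orthogonal projection onto a subspace $L\subset L^2(\R)$, with kernel $\Pi$. The associated determinantal process is defined by the identity
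\begin{equation}\label{det}
\E\prod_{x\in X}h(x)=\det\big(1+(h-1)\mI_D\PP\mI_D\big),
\end{equation}
where $h$ is a bounded Borel function equal to $1$ outside a compact set $D$; see \cite{ST}.

\medskip
\noindent{\bf Assumption 1.} There are a point $b\in\R$ and a closed subspace $L_0\subset L$ of codimension one such that $(x-b)^{-1}L_0\subset L$.
\medskip

In \cite{BDO} this division property is required for $\hat\rho_1$-almost all $b$, with $L_0=\{\varphi\in L:\varphi(b)=0\}$. It holds for smooth projection kernels of the integrable form $\big(A(x)B(y)-B(x)A(y)\big)/(x-y)$, see \cite[Proposition 3.3]{Buf}.

\begin{prop}\label{prop:det}
Under Assumption 1, the determinantal process is a log-gas with parameter $\beta=2$.
\end{prop}

\begin{cor}
Under Assumption 1, the determinantal process has a logarithmic derivative on $\R$ if and only if $\rho_1$ has a locally absolutely continuous version. The logarithmic derivative is then given by \eqref{formula} with $\beta=2$.
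\end{cor}

If in addition $\Pi\in C^2(\R^2)$ and \eqref{growth} holds, then Theorem \ref{thm:sharp} with $p=2$ turns the corollary into the main theorem of \cite{BDO}. Our last result shows that the growth condition in Theorem \ref{thm:sharp} is optimal already for determinantal processes.

\begin{prop}\label{prop:example}
For every $c>0$ there is a real-analytic integrable projection kernel on $\R$ with $\rho_1(x)=O(e^{cx^2})$ such that, for almost every $a$, the functions $\ov S_a^{R,\delta}$ do not converge in $\mP^a$-probability as $R\to\infty$, $\delta\to0$.
\end{prop}

\section{Proofs of the main results}

\subsection{Local structure of the Campbell measure}\label{sec:local}

Let $\mP_n\to\mP$ be a weakly convergent sequence of $\beta$-ensembles. Objects associated with $\mP_n$ carry the index $n$. Fix a compact interval $I$ with
\[
\hat\rho_1(I)>0,\qquad\hat\rho_1(\partial I)=0 .
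\]
Choose $r\ge1$ such that $I\subset[-r/4,r/4]$, and put $\Lambda=[-2r,2r]$. The norm of $C^1(I)$ is denoted by $\|\cdot\|$. Constants $C$ do not depend on $n$, $R$, $X$ or $a\in I$.

The potential created at $a\in I$ by a distant particle $x$ is described by the function
\[
g_a(x)=\beta\,(1-\chi_r(x))\ln|1-a/x| ,
\]
which we set equal to zero on $[-r,r]$. For $R\ge 2r$ define random elements of $C^1(I)$ by
\[
H_n(a)=S_{g_a}-\E_nS_{g_a},\qquad H_n^R(a)=S_{\chi_Rg_a}-\E_nS_{\chi_Rg_a},\qquad H^R(a)=S_{\chi_Rg_a}-\E S_{\chi_Rg_a}.
\]

\begin{lem}\label{lem:H}
There is a Borel map $H:\Conf\to C^1(I)$, depending only on the particles outside $[-r,r]$, with the following properties.
\begin{enumerate}
\item $\big(\E\|H-H^R\|^p\big)^{1/p}\le C/R$ for every $p<\infty$.
\item $\sup_n\E_ne^{t\|H_n\|}<\infty$ and $\E e^{t\|H\|}<\infty$ for every $t>0$.
\item The law of $(X,H_n)$ under $\mP_n$ converges weakly to the law of $(X,H)$ under $\mP$.
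\end{enumerate}
\end{lem}

\begin{proof}
For $k=0,1,2$ we have $|\partial_a^kg_a(x)|\le C/|x|$ and $|\partial_x\partial_a^kg_a(x)|\le C/x^2$. Also $|\chi_R'(x)|\le C/|x|$. By \eqref{tail}, the quantity $\ell$ of Appendix \ref{app} satisfies, for $R'\ge R$,
\[
\ell(\partial_a^kg_a)+\ell(\chi_R\partial_a^kg_a)\le C,\qquad
\ell\big((1-\chi_R)\partial_a^kg_a\big)+\ell\big((\chi_{R'}-\chi_R)\partial_a^kg_a\big)\le C/R .
\]
We apply Corollaries \ref{cor:exp} and \ref{cor:limit} to these functions and use the inequality $\|u\|\le C\sum_{k\le2}\int_I|u^{(k)}|\,da$. Minkowski's inequality gives
\begin{equation}\label{Happrox}
\big(\E_n\|H_n-H_n^R\|^p\big)^{1/p}\le C/R,\qquad \big(\E\|H^{R'}-H^R\|^p\big)^{1/p}\le C/R .
\end{equation}
Jensen's inequality shows that $\E_ne^{t\|H_n\|}$ and $\E e^{t\|H^R\|}$ are bounded in $n$ and $R$.

Let $H$ be the limit of $H^R$ along $R=2^j$ when this limit exists, and let $H=0$ otherwise. By \eqref{Happrox} the limit exists $\mP$-almost surely. Items 1 and 2 follow from Fatou's lemma.

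For fixed $R$, the function $a\mapsto S_{\chi_Rg_a}(X)$ depends continuously on $X$ as an element of $C^1(I)$. Its expectations under $\mP_n$ converge in $C^1(I)$ to its expectation under $\mP$, since $\hat\rho_{1,n}\to\hat\rho_1$ vaguely by Corollary \ref{cor:limit}. Thus $(X,H_n^R)$ converges in law to $(X,H^R)$. Item 3 follows because \eqref{Happrox} is uniform in $n$.
\end{proof}

Define
\[
W(a,X)=e^{H(a,X)}\prod_{x\in X}|a-x|^{\beta\chi_r(x)},\qquad a\in I,
\]
and define $W_n$ in the same way from $H_n$. For a Borel set $A\subset I$ of positive Lebesgue measure $|A|$ we have
\begin{equation}\label{Wbounds}
\max_{a\in I}W(a,X)\le e^{\|H\|}(3r)^{\beta\#_\Lambda},\qquad
\int_AW(a,X)\,da\ge|A|\,e^{-\|H\|-2\beta\#_\Lambda/|A|}.
\end{equation}
The second bound follows from Jensen's inequality, since $\int_A\chi_r(x)\ln|a-x|\,da\ge-2$ for every $x$. The same bounds hold for $W_n$ and $H_n$.

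For large $n$ we have $\hat\rho_{1,n}(I)>0$. For a finite configuration $X$,
\[
\prod_{x\in X}|a-x|^\beta=W_n(a,X)\,e^{\E_nS_{g_a}}\prod_{x\in X,\ |x|>r}|x|^{\beta(1-\chi_r(x))},
\]
and the last product does not depend on $a$. Hence \eqref{ensemble} gives, on $I\times\Conf$,
\begin{equation}\label{finite}
d\CC_n(a,X)=W_n(a,X)\,d\mu_n(a)\,dQ_n(X),\qquad d\mu_n(a)=c_n\,\omega_n(a)\,e^{\E_nS_{g_a}}\,da,
\end{equation}
with some $\sigma$-finite measure $Q_n$. The function $\int W_n(a,X)\,dQ_n(X)$ is positive and lower semicontinuous on $I$, so it is bounded away from zero. Since $\CC_n$ is finite, $\mu_n$ is finite as well. We choose $c_n>0$ so that $\mu_n$ is a probability measure on $I$. Passing to a subsequence, we assume that $\mu_n$ converges weakly to a probability measure $\mu$. Put
\[
Z(X)=\int_IW(a,X)\,d\mu(a),\qquad \nu=\CC(I\times\cdot\,).
\]

\begin{lem}\label{lem:sym}
On $I\times\Conf$ we have $Z(X)\,d\CC(a,X)=W(a,X)\,d\mu(a)\,d\nu(X)$.
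\end{lem}

\begin{proof}
Take $\psi_1,\psi_2\in C(I)$ and a bounded continuous function $F$ on $\Conf$. By \eqref{finite}, the quantity
\begin{equation}\label{symm}
\E_n\sum_{a\in X\cap I}\psi_1(a)F(X\setminus a)\int_I\psi_2(b)W_n(b,X\setminus a)\,d\mu_n(b)
\end{equation}
is symmetric in $\psi_1,\psi_2$. Removing a particle from $I$ does not change $H_n$. The expression under the expectation is therefore a fixed function of the triple $(X,H_n,\mu_n)$. This function is continuous wherever $X$ has no particle on $\partial I$, which is the case $\mP$-almost surely. By \eqref{Wbounds}, it is bounded by $Ce^{C\#_\Lambda+\|H_n\|}$, so it is uniformly integrable by Lemma \ref{lem:H} and Corollary \ref{cor:limit}.

Thus \eqref{symm} converges to the same expression with $\E,W,\mu$, and the limit is again symmetric. Taking $\psi_2=1$, we see that the two finite measures in the statement give the same integral to $\psi_1(a)F(X)$. Hence they coincide.
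\end{proof}

Call a function $M$ on $\Conf$ \emph{tempered} if $0\le M\le Ce^{C(\#_\Lambda+\|H\|)}$ for some $C$. Products of tempered functions are tempered, and tempered functions have finite moments of all orders under $\mP$ and $\nu$.

\begin{lem}\label{lem:fact}
Suppose that one of the measures $\mu$ and $\hat\rho_1|_I$ is absolutely continuous. Then so is the other, and $1/Z$ is tempered. Write $d\mu=w\,da$ and set
\[
dQ=Z^{-1}d\nu,\qquad\Phi(a)=\int W(a,X)\,dQ(X).
\]
The function $\Phi$ is positive and absolutely continuous on $I$, with $\Phi'=\int\partial_aW\,dQ$ almost everywhere. For $a\in I$,
\begin{equation}\label{fact}
d\CC=w(a)W(a,X)\,da\,dQ(X),\qquad\rho_1=w\Phi,\qquad d\mP^a=\Phi(a)^{-1}W(a,\cdot)\,dQ .
\end{equation}
\end{lem}

\begin{proof}
Suppose first that $\hat\rho_1|_I$ is absolutely continuous. For each $a\in I$ we then have $a\notin X$, and hence $W(a,X)>0$, for $\nu$-almost every $X$. By Fubini's theorem $Z>0$ $\nu$-almost everywhere. Lemma \ref{lem:sym} gives $d\hat\rho_1=\Phi\,d\mu$ on $I$, with $\Phi(a)\in(0,\infty]$ for every $a$. So $\mu$ is absolutely continuous.

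Now suppose that $d\mu=w\,da$. Applying \eqref{Wbounds} to a set $A=\{w\ge c\}$ with $c>0$ and $|A|>0$, we see that $1/Z$ is tempered. Therefore all tempered functions are $Q$-integrable, and Lemma \ref{lem:sym} yields the first two identities in \eqref{fact}. In particular $\hat\rho_1|_I$ is absolutely continuous, and $\Phi>0$ by the previous paragraph.

For every $X$ the function $W(\cdot,X)$ is absolutely continuous. The functions $\max_IW$ and $\int_I|\partial_aW|\,da$ are tempered, because $\int_I|a-x|^{\beta-1}da$ is bounded for $x\in\Lambda$. By Fubini's theorem, $\Phi$ is finite and absolutely continuous, with the stated derivative. The formula for $\mP^a$ follows from the first two identities.
\end{proof}

In the setting of Lemma \ref{lem:fact}, estimates can be transferred from $\mP$ to $\mP^a$. Let $M$ be tempered, let $q>1$, and let $F\ge0$ satisfy $F(X\setminus b)\le F(X)$ for all $b\in X\cap I$. H\"older's inequality gives
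\begin{equation}\label{transfer0}
\int MF\,dQ\le\E\Big(F(X)\sum_{b\in X\cap I}\frac MZ(X\setminus b)\Big)\le C\|F\|_{L^q(\mP)} .
\end{equation}
In particular, if a function $F$ does not depend on the particles in $I$, then
\begin{equation}\label{transfer}
\|F-\E^aF\|_{L^p(\mP^a)}\le 2\|F\|_{L^p(\mP^a)}\le C\|F\|_{L^{2p}(\mP)},\qquad a\in I .
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:mainproof}

Suppose that $\logd$ exists. Taking $F=1$ in \eqref{ibp}, we find that the distributional derivative of $\hat\rho_1$ on $U$ is the locally finite signed measure $\E^a\logd(a,\cdot)\,d\hat\rho_1(a)$. Hence $\hat\rho_1$ has a density $\rho_1$ of locally bounded variation. The derivative of $\rho_1$ is then the locally integrable function $\rho_1(a)\,\E^a\logd(a,\cdot)$, so $\rho_1$ has a locally absolutely continuous version.

Conversely, let $\rho_1$ be locally absolutely continuous on $U$. By a partition of unity, it is enough to prove all assertions on a compact interval $I\subset U$. We may assume that $\hat\rho_1(I)>0$, so that Lemma \ref{lem:fact} applies. For $a\notin X$ put
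\[
D(a,X)=\partial_a\ln W(a,X)=S_a^r(X)+\partial_aH(a,X).
\]

\emph{Particles close to $a$.} Let $J\subset U\cap(-r,r)$ be a compact interval containing $I$ in its interior. Let $1\le p<1+\beta$, and choose $q>1$ with $q(p-\beta)<1$. For each $x\in X\cap J$ we have $W(a,X)\le e^{\|H\|}(3r)^{\beta\#_\Lambda}|a-x|^\beta$. Hence there is a tempered function $M$ such that, for all $a\in I$ and all Borel sets $B\subset J$,
\[
W(a,X)\Big(\sum_{x\in X\cap B}\frac1{|a-x|}\Big)^p\le M(X)\Big(\sum_{x\in X\cap B}|a-x|^{q(\beta-p)}\Big)^{1/q}.
\]
Since $\rho_1$ is bounded on $J$, the estimate \eqref{transfer0} gives
\begin{equation}\label{near}
\E^a\Big(\sum_{x\in X\cap B}\frac1{|a-x|}\Big)^p\le C\Big(\int_B|a-x|^{q(\beta-p)}\,dx\Big)^{1/q}.
\end{equation}
The particles outside $J$ and the term $\partial_aH$ contribute at most $C\#_\Lambda+\|H\|$ to $|D|$. Therefore
\begin{equation}\label{Dbound}
\sup_{a\in I}\E^a|D(a,\cdot)|^p<\infty\qquad\text{for }1\le p<1+\beta .
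\end{equation}
By \eqref{near} and \eqref{transfer}, each $S_a^R$ belongs to $L^p(\mP^a)$ for the same values of $p$.

\emph{Item 1.} For $R\ge2r$ we have $\chi_R\partial_ag_a(x)=\beta(\chi_R(x)-\chi_r(x))/(a-x)$. So $D-S_a^R$ differs from $\partial_a(H-H^R)$ by a quantity that does not depend on $X$. By \eqref{transfer} and Lemma \ref{lem:H}, the estimate \eqref{rate} holds with
\[
\ov S_a=D(a,\cdot)-\E^aD(a,\cdot).
\]
Being the limit of $\ov S_a^R$, this function does not depend on the choice of $I$.

\emph{Existence and item 2.} The function $w=\rho_1/\Phi$ is absolutely continuous on $I$, and $w'=0$ almost everywhere on $\{w=0\}$. For a smooth function $\psi$ supported in the interior of $I$, and for every $X$,
\[
\int_I\psi'\,wW\,da=-\int_{I\cap\{w>0\}}\psi\Big(\frac{w'}w+D\Big)wW\,da .
\]
The function $w'/w+D$ is $\CC$-integrable over $I\times\Conf$, by \eqref{Dbound} and because $\int_I|w'|\Phi\,da<\infty$. Multiplying by $F(X)$ and integrating with respect to $Q$, we obtain \eqref{ibp} with $\logd=w'/w+D$. By Lemma \ref{lem:fact} we have $\Phi'/\Phi=\E^aD$. Thus $w'/w=\rho_1'/\rho_1-\E^aD$, which gives \eqref{formula}.

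\emph{Item 3.} The two conditions are sufficient by \eqref{formula} and \eqref{Dbound}. Conversely, let $\logd\in L^p(I\times\Conf,\CC)$. Since $\E^a\logd=\rho_1'/\rho_1$, Jensen's inequality gives $\int_I|\rho_1'/\rho_1|^pd\hat\rho_1<\infty$. As $\E^aD$ is bounded, $D$ also belongs to $L^p(I\times\Conf,\CC)$.

By \eqref{fact}, the set $\{(a,X):a\in X\cap I\}$ is $\CC$-null. So, $\mP$-almost surely, all particles in $I$ are simple. They also lie almost surely at interior points of $I$ where $w>0$. Since $\mP(\#_I\ge2)>0$, configurations containing such a particle $x$ form a set of positive $Q$-measure. For each of them, $|D|^pwW$ is comparable to $|a-x|^{\beta-p}$ when $a$ is close to $x$. Integrability in $a$ forces $p<1+\beta$. \qed

\subsection{Proof of Theorem \ref{thm:sharp}}

We work on an interval $I$ as in Section \ref{sec:mainproof} and take $R\ge4r$. Let $f_a(x)=\beta/(a-x)$. For $|x|\ge R/2$ we have $|f_a|\le C/R$ and $|f_a'|\le C/R^2$. Put
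\[
u_\eta(x)=\min\{1,(R-|x|)_+/\eta\},\qquad\eta_k=2^{-k}R .
\]
Fix $0<\eps\le1$ and let $m$ be the least integer with $\eta_m\le\eps$. Then $m\le C\ln(R/\eps)$. Consider the function
\[
g=(\chi_R-u_{\eta_m})f_a=(\chi_R-u_{\eta_1})f_a+\sum_{k=1}^{m-1}(u_{\eta_k}-u_{\eta_{k+1}})f_a .
\]
Its total variation is at most $C/R$. Split each term on the right into its parts on the two half-lines. Each of the resulting $2m$ functions is supported in an interval of some length $\lambda$ and has Lipschitz constant at most $C/(R\lambda)$. By \eqref{bump}, each has $\ell\le C/R$. In the notation $\wt S_f=S_f-\E S_f$, Corollaries \ref{cor:exp}(1) and \ref{cor:limit} give
\[
\|\wt S_g\|_{L^{2p}(\mP)}\le C\sqrt m/R .
\]

For $0<\eta<\eta_m$, the function $h_\eta=(u_\eta-u_{\eta_m})f_a$ is supported in $\Delta=\{R-\eps\le|x|\le R\}$. On each half-line it has constant sign and total variation at most $C/R$. Applying Corollaries \ref{cor:exp}(2) and \ref{cor:limit} to suitable multiples of these two parts, we get
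\[
\|\wt S_{h_\eta}\|_{L^{2p}(\mP)}\le C\sqrt{1+\hat\rho_1(\Delta)}\,/R ,
\]
uniformly in $\eta$. As $\eta\to0$, the functions $g-h_\eta$ converge boundedly and pointwise to $(\chi_R-\mI_{\{|x|<R\}})f_a$. The additive functional of this limit is $S_a^R-S_a^{R,0}$, and it does not depend on the particles in $I$. By \eqref{transfer},
\[
\big\|\ov S_a^R-\ov S_a^{R,0}\big\|_{L^p(\mP^a)}\le\frac CR\sqrt{\ln(R/\eps)+\hat\rho_1(\Delta)} .
\]
Taking the infimum over $\eps$ and using \eqref{rate}, we obtain \eqref{sharprate}.

Finally, let $p<1+\beta$. The estimate \eqref{near} with $B=[a-\delta,a+\delta]$ shows that $\ov S_a^{R,\delta}-\ov S_a^{R,0}\to0$ in $L^p(\mP^a)$ as $\delta\to0$, uniformly in $R$ and $a\in I$. This gives the second assertion. \qed

\subsection{Proof of Proposition \ref{prop:smooth}}

Let $b_1<b_2$ be points of $U$ in the support of $\hat\rho_1$. Let $I\subset U$ be a compact interval that contains them in its interior and satisfies $\hat\rho_1(\partial I)=0$. Such intervals exhaust $U$. By \eqref{finite}, we have $d\mu_n=e^{-\phi_n}da$, where
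\[
\phi_n''=V_n''+k_n,\qquad k_n(a)=\beta\int\frac{1-\chi_r(x)}{(a-x)^2}\,d\hat\rho_{1,n}(x)\ge0 .
\]
Since $|a|\le r/4$ and the integrand vanishes for $|x|\le r$, we have $\max_Ik_n\le3\min_Ik_n$.

We claim that the sequence $\phi_n'(c)$ is bounded for every $c\in(b_1,b_2)$. Suppose that $\phi_n'(c)\to+\infty$ along a subsequence. Choose disjoint closed intervals $A,B\subset I$ of positive length to the right of $c$, such that $A$ lies to the left of $B$ and $b_2$ is interior to $B$. As $\phi_n''\ge-C$, we have $\min_B\phi_n-\max_A\phi_n\to\infty$. By \eqref{Wbounds},
\[
\int_BW_n\,da\le M_n\int_AW_n\,da,\qquad M_n=Ce^{C(\#_\Lambda+\|H_n\|)} .
\]
It follows from \eqref{finite} that
\[
\hat\rho_{1,n}(B)\le\exp\Big(\max_A\phi_n-\min_B\phi_n\Big)\int_{A\times\Conf}M_n\,d\CC_n\longrightarrow0,
\]
because the integral is at most $\E_n(\#_\Lambda M_n)\le C$. This contradicts the choice of $b_2$. The case $\phi_n'(c)\to-\infty$ is excluded in the same way, using $b_1$.

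Applying the claim at two points, we see that $\min_Ik_n$ is bounded. Hence $\phi_n''$ and $\phi_n'$ are uniformly bounded on $I$. So is $\phi_n$, since $\mu_n(I)=1$. Therefore $\mu$ has a Lipschitz density $w$. By Lemma \ref{lem:fact}, $\rho_1=w\Phi$ is absolutely continuous on $I$. \qed

\subsection{Proof of Proposition \ref{prop:det}}

We use a self-adjoint extension of the division operator. This device comes from the theory of de Branges spaces; for its use in the present context see Romanov \cite{Rom}.

Let $T$ be multiplication by $(x-b)^{-1}$. Let $P_0$ be the orthogonal projection of $L$ onto $L_0$, and let $e$ be a unit vector in $L\ominus L_0$. By the closed graph theorem, $A=TP_0$ is a bounded operator on $L$. It is compact, because $\mI_{[-R,R]}A=\mI_{[-R,R]}\PP A$ is Hilbert--Schmidt, while the norm of $\mI_{\{|x|>R\}}A$ is at most $(R-|b|)^{-1}$ for $R>|b|$.

The operator $P_0A$ is self-adjoint, so $A^*P_0=P_0A$. Thus $\wt T=A+A^*-P_0A$ is a compact self-adjoint operator on $L$ that agrees with $T$ on $L_0$. Consequently, for every $\varphi\in L$,
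\[
T\varphi-\wt T\varphi=\langle\varphi,e\rangle\,G\quad\text{almost everywhere},\qquad G=Te-\wt Te .
\]
Here $G$ is a measurable function, not necessarily square integrable.

Let $e_1,e_2,\dots$ be an orthonormal basis of $L$ with $\wt Te_j=\lambda_je_j$. The last identity gives
\[
e_j(x)=\langle e_j,e\rangle\,\frac{(x-b)G(x)}{1-\lambda_j(x-b)} .
\]
Put $G_n(x)=(x-b)G(x)\prod_{j\le n}(1-\lambda_j(x-b))^{-1}$. Each of $e_1,\dots,e_n$ is the product of $G_n$ and a polynomial of degree less than $n$. Let $\PP_n$ be the projection onto their span. The determinantal process of $\PP_n$ has the joint density
\[
\frac1{n!}\big|\det\big(e_j(x_i)\big)_{i,j\le n}\big|^2=\mathrm{const}\cdot\prod_{i<j}|x_i-x_j|^2\prod_i|G_n(x_i)|^2 ,
\]
so it is a $\beta$-ensemble with $\beta=2$. If $L$ is finite-dimensional, we are done. Otherwise, for every compact $D$, the trace norm of $\mI_D(\PP-\PP_n)\mI_D$ equals $\sum_{j>n}\int_D|e_j|^2dx$ and tends to zero. By \eqref{det} the Laplace functionals converge, and hence the processes converge weakly. \qed

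\subsection{Proof of Proposition \ref{prop:example}}

Put $R_k=4^k$ and $m_k=\lceil e^{cR_k^2/4}\rceil$ for $k\ge1$. Let $\Theta$ be the Blaschke product in the upper half-plane with a zero of multiplicity $m_k$ at each point $R_k+i/m_k$. It converges because $\sum R_k^{-2}<\infty$. On the real line $\Theta=e^{2i\phi}$, where $\phi$ is real-analytic and
\[
\phi'(x)=\sum_k\frac1{(x-R_k)^2+m_k^{-2}} .
\]
Let $H^2$ be the Hardy space. The orthogonal projection onto $e^{-i\phi}(H^2\ominus\Theta H^2)$ has the real-analytic integrable kernel
\[
\Pi(x,y)=\frac{\sin(\phi(x)-\phi(y))}{\pi(x-y)} .
\]
The function $\rho_1=\phi'/\pi$ is bounded outside the intervals $[R_k-1,R_k+1]$, and it is at most $C+m_k^2$ on the $k$-th of them. So $\rho_1(x)=O(e^{cx^2})$ and $\kappa(R)=O(R^2)$.

Let $k$ be large, and let $B_k=(R_k-1/m_k,R_k)\times(R_k,R_k+1/m_k)$. For $|x-R_k|\le1/m_k$ we have $m_k^2/2\le\phi'(x)\le2m_k^2$. The substitution $s=\phi(R_k)-\phi(x)$, $t=\phi(y)-\phi(R_k)$ gives
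\[
\iint_{B_k}|\Pi|^2\,dx\,dy\ge\frac1{16\pi^2}\iint\limits_{s,t>0,\ s+t<m_k/2}\frac{\sin^2(s+t)}{(s+t)^2}\,ds\,dt\ge c_1\ln m_k\ge c_2R_k^2 ,
\]
with $c_1,c_2>0$. By the Shirai--Takahashi theorem \cite{ST}, for almost every $a$ the measure $\mP^a$ is determinantal with the projection kernel $\Pi^a(x,y)=\Pi(x,y)-\Pi(x,a)\Pi(a,y)/\Pi(a,a)$. The difference $\Pi-\Pi^a$ has norm one in $L^2(\R^2)$. Hence $\iint_{B_k}|\Pi^a|^2\ge c_2R_k^2/2-1$.

For $\delta\le1$ and large $k$, the difference $Y_k=\ov S_a^{R_k,\delta}-\ov S_a^{R_k-1,\delta}$ equals $S_f-\E^aS_f$, where $f(x)=2(a-x)^{-1}\mI_{\{R_k-1\le|x|<R_k\}}$. On $B_k$ we have $|f(x)-f(y)|\ge1/R_k$. The variance formula for projection kernels gives
\[
\E^aY_k^2=\frac12\iint|f(x)-f(y)|^2|\Pi^a(x,y)|^2\,dx\,dy\ge\frac{c_2}8
\]
for large $k$. On the other hand, the sequence $Y_k$ is bounded in $L^4(\mP^a)$, by Proposition \ref{prop:det} and \eqref{sharprate}. So $Y_k$ does not tend to zero in probability, and $\ov S_a^{R,\delta}$ has no limit in probability. \qed

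\appendix
\section{Additive functionals of $\beta$-ensembles}\label{app}

\subsection{Covariance inequalities}

Let $\VV$ be the space of real functions of bounded variation on $\R$ with $f(-\infty)=f(+\infty)$, and let $V(f)$ denote the total variation. For a locally Lipschitz $f\in\VV$ put
\[
\ell(f)=\inf_{\operatorname{Im}z>0}\ \operatorname*{ess\,sup}_{x\in\R}\ \frac{|x-z|^2}{2\operatorname{Im}z}\,|f'(x)| .
\]
Then $V(f)\le2\pi\ell(f)$. Taking $z=iR$, we see that
\begin{equation}\label{tail}
\ell(f)\le M/R\quad\text{if $f=0$ on $[-R,R]$ and $|f'(x)|\le M/x^2$.}
\end{equation}
Taking $z$ with real part in the support of $f$ and imaginary part $\lambda$, we see that
\begin{equation}\label{bump}
\ell(f)\le M\lambda\quad\text{if $|f'|\le M$ and $f$ is supported in an interval of length $\lambda$.}
\end{equation}

\begin{prop}\label{prop:cov}
For every $\beta$-ensemble and all $f,g\in\VV$,
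\begin{align}
|\Cov(S_f,S_g)|&\le(1+1/\beta)\,\ell(f)\,V(g)\qquad\text{if $\ell(f)<\infty$},\label{cov1}\\
|\Cov(S_f,S_g)|&\le\tfrac12\,V(g)\int|f|\,d\hat\rho_1 .\label{cov2}
\end{align}
\end{prop}

We use the FKG inequality in the following form \cite{FKG,KR}. Let $p$ be a probability density on a product of intervals in $\R^N$ that satisfies the \emph{lattice condition}
\[
p(\theta\vee\theta')\,p(\theta\wedge\theta')\ge p(\theta)\,p(\theta'),
\]
where $\vee$ and $\wedge$ are the coordinatewise maximum and minimum. Then any two square integrable functions that are non-decreasing in each coordinate have non-negative covariance.

The lattice condition is preserved under products. It holds for any non-negative function of one coordinate. It also holds for any log-concave function of a difference $\theta_j-\theta_i$, because the values of this difference at $\theta\vee\theta'$ and $\theta\wedge\theta'$ lie between its values at $\theta$ and $\theta'$ and have the same sum.

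\begin{proof}[Proof of Proposition \ref{prop:cov}]
We may assume that $N\ge1$. Fix $z$ in the upper half-plane and substitute $x=\operatorname{Re}z+\operatorname{Im}z\cdot\tan(\theta/2)$. The density of the ordered points $-\pi\le\theta_1<\dots<\theta_N<\pi$ takes the form
\[
p(\theta)=\prod_{i<j}\Big|\sin\frac{\theta_j-\theta_i}2\Big|^\beta\prod_iv(\theta_i),
\]
with a $2\pi$-periodic function $v\ge0$. We regard $f$ and $g$ as $2\pi$-periodic functions of $\theta$. Write $V=V(g)$, and let $G$ be the variation function of $g$. Then $G\pm g$ are non-decreasing and $G(\theta+2\pi)=G(\theta)+V$.

\smallskip
\emph{Inequality \eqref{cov1}.} Since $dx/d\theta=|x-z|^2/(2\operatorname{Im}z)$, the Lipschitz constant $K$ of $f$ in the variable $\theta$ is the supremum appearing in the definition of $\ell(f)$. We take $z$ for which $K<\infty$. Put
\[
\Omega=\{\theta\in\R^N:\ \theta_1<\dots<\theta_N<\theta_1+2\pi\},\qquad\Sigma=\theta_1+\dots+\theta_N .
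\]
The map $\tau(\theta)=(\theta_2,\dots,\theta_N,\theta_1+2\pi)$ preserves $\Omega$, the measure $p\,d\theta$ and the functions $S_f$, $S_g$. It increases $\Sigma$ by $2\pi$, and it increases $S_G=\sum_iG(\theta_i)$ by $V$. The set $\Omega\cap[-\pi,\pi)^N$ is a fundamental domain for the group generated by $\tau$.

Let $\gamma(u)=\sqrt{\beta/(8\pi)}\,e^{-\beta u^2/8}$. For $s\in\R$ define a probability measure on $\Omega$ by
\[
dP_s=q(s)^{-1}\gamma(\Sigma-s)\,p(\theta)\,d\theta,\qquad q(s)=\E\sum_{k\in\mathbb Z}\gamma(\Sigma+2\pi k-s).
\]
We write $E_s$ and $\Cov_s$ for the expectation and covariance under $P_s$. For every $u$ we have $\int_0^{2\pi}\sum_k\gamma(u+2\pi k-s)\,ds=1$. So the pair $(S_f,S_g)$ has the same law under the ensemble as under the mixture $\int_0^{2\pi}q(s)P_s\,ds$. Since $\gamma$ is a unimodal probability density, $q\le1/(2\pi)+\gamma(0)$.

We have $\Sigma^2=N\sum_i\theta_i^2-\sum_{i<j}(\theta_j-\theta_i)^2$. The density of $P_s$ on $\R^N$ is therefore a product of functions of single coordinates and of the factors $k(\theta_j-\theta_i)$, $i<j$, where
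\[
k(u)=\sin^\beta(u/2)\,e^{\beta u^2/8}\ \text{ for }0<u<2\pi,\qquad k(u)=0\ \text{ otherwise}.
\]
On $(0,2\pi)$,
\[
(\ln k)''(u)=\frac\beta4\Big(1-\frac1{\sin^2(u/2)}\Big)\le0 .
\]
Thus $k$ is log-concave, and $P_s$ satisfies the lattice condition.

The functions $K\Sigma\pm S_f$ and $S_G\pm S_g$ are non-decreasing in each coordinate. On $\Omega$ they are $O(1+|\Sigma|)$, and $\Sigma$ has Gaussian tails under $P_s$. Adding the FKG inequalities for these functions in pairs, and differentiating under the integral sign, we get
\[
|\Cov_s(S_f,S_g)|\le K\Cov_s(\Sigma,S_G)=\frac{4K}\beta\,\frac d{ds}E_sS_G .
\]
The map $\tau$ sends $P_s$ to $P_{s+2\pi}$, so $E_{s+2\pi}S_G=E_sS_G+V$. It follows that
\begin{equation}\label{within}
\int_0^{2\pi}q(s)\,|\Cov_s(S_f,S_g)|\,ds\le\frac4\beta\Big(\frac1{2\pi}+\sqrt{\frac\beta{8\pi}}\Big)KV .
\end{equation}

The FKG inequality for $\Sigma$ and $S_G\pm S_g$ also gives $|\frac d{ds}E_sS_g|\le\frac d{ds}E_sS_G$. So the periodic function $s\mapsto E_sS_g$ has variation at most $V$ over a period, and its oscillation is at most $V/2$. In the same way, the oscillation of $E_sS_f$ is at most $\pi K$. The covariance of these two functions under $q(s)\,ds$ is thus at most $\pi KV/8$ in absolute value. Together with \eqref{within}, this gives
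\[
|\Cov(S_f,S_g)|\le\Big(\frac2{\pi\beta}+\sqrt{\frac2{\pi\beta}}+\frac\pi8\Big)KV\le\Big(1+\frac1\beta\Big)KV ,
\]
where we used $\sqrt t\le(1+t)/2$. It remains to take the infimum over $z$.

\smallskip
\emph{Inequality \eqref{cov2}.} We keep the angular variable. By the definition of Palm measures,
\[
\Cov(S_f,S_g)=\int f(a)\,B_a(g)\,d\hat\rho_1(a),\qquad B_a(g)=g(a)+\E^aS_g-\E S_g .
\]
So it suffices to show that $|B_a(g)|\le V/2$.

Represent the particles as $a<\theta_1<\dots<\theta_N<a+2\pi$. Under $\mP^a$, the $N-1$ ordered points have a density proportional to $p(a,\theta_2,\dots,\theta_N)$, which satisfies the lattice condition. Under the ensemble, the conditional law of $(\theta_2,\dots,\theta_N)$ given $\theta_1=t$ has a density with respect to $\mP^a$ proportional to
\[
\prod_{i\ge2}\mI_{\{\theta_i>t\}}\left|\frac{\sin\frac{\theta_i-t}2}{\sin\frac{\theta_i-a}2}\right|^\beta .
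\]
This function is non-decreasing in each coordinate, since the cotangent decreases on $(0,\pi)$.

Let $h$ be non-decreasing on $[a,a+2\pi]$. Applying the FKG inequality to $S_h$ and to truncations of this density, we obtain $\E S_h\ge h(a)+\E^aS_h$. Conditioning on $\theta_N$ gives, by reflection, $\E S_h\le h(a+2\pi)+\E^aS_h$. For $h_\pm=(G\pm g)/2$ we conclude that $-V/2\le B_a(h_\pm)\le0$. As $g=h_+-h_-$, the bound $|B_a(g)|\le V/2$ follows.
\end{proof}

\subsection{Exponential moments}

Write $\wt S_g=S_g-\E S_g$. The constants $C$ in this subsection depend only on $\beta$ and on $p\in[1,\infty)$.

\begin{cor}\label{cor:exp}
The following holds for every $\beta$-ensemble.
\begin{enumerate}
\item Let $g=f_1+\dots+f_m$, where $f_k\in\VV$ and $\ell(f_k)<\infty$. Put $\sigma^2=(1+1/\beta)V(g)\sum_k\ell(f_k)$. Then $\E e^{t\wt S_g}\le e^{\sigma^2t^2/2}$ for all $t\in\R$, and $\|\wt S_g\|_{L^p}\le C\sigma$. For $m=1$ we have $\sigma\le C\ell(g)$.
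\item Let $g\in\VV$, $g\ge0$ and $V(g)\le1$. Then $\|\wt S_g\|_{L^p}\le C\sqrt{1+\E S_g}$.
\end{enumerate}
\end{cor}

\begin{proof}
Put $\Gamma(t)=\ln\E e^{tS_g}$. Then $\Gamma'(t)$ and $\Gamma''(t)$ are the mean and the variance of $S_g$ in the $\beta$-ensemble with weight $\omega e^{tg}$. Proposition \ref{prop:cov} applies to this ensemble as well.

In item 1, the inequality \eqref{cov1} gives $\Gamma''\le\sigma^2$, which is the exponential bound. The moment bound follows on taking $t=\pm1/\sigma$.

In item 2, the inequality \eqref{cov2} gives $0\le\Gamma''\le\Gamma'/2$. For $|t|\le1$ we thus have $\Gamma'(t)\le e^{1/2}\E S_g$ and $\Gamma''(t)\le\E S_g$. Hence $\E e^{t\wt S_g}\le e^{1/2}$ for $t=\pm(1+\E S_g)^{-1/2}$, and the moment bound follows.
\end{proof}

\begin{cor}\label{cor:limit}
Let $\beta$-ensembles $\mP_n$ converge weakly to $\mP$. For every bounded interval $B$ and every $t>0$ we have $\sup_n\E_ne^{t\#_B}<\infty$ and $\E e^{t\#_B}<\infty$. Moreover, $\hat\rho_{1,n}\to\hat\rho_1$ vaguely, and Corollary \ref{cor:exp} holds for $\mP$ whenever $g$ is continuous and compactly supported.
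\end{cor}

\begin{proof}
Take a compactly supported Lipschitz function $f\ge\mI_B$. The function $S_f$ is continuous on $\Conf$, so its laws under $\mP_n$ are tight. By Corollary \ref{cor:exp}, the variables $S_f-\E_nS_f$ have uniformly bounded exponential moments. Hence the numbers $\E_nS_f$ are bounded, and so are $\E_ne^{tS_f}$. It follows that for every continuous compactly supported $g$, all moments and exponential moments of $S_g$ under $\mP_n$ converge to those under $\mP$. This gives all the assertions.
\end{proof}

\end{document}
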